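\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\gs}{\mathsf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{KMT coupling for non-intersecting random walk bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Wu coupled one random walk bridge to a Brownian bridge with logarithmic error. We prove their inequality for $k$ bridges that are conditioned not to intersect, which we couple to $k$ non-intersecting Brownian bridges. The bound is uniform in the spacings of the endpoints, even when the conditioning has vanishing probability, and its constants are polynomial in $k$. The jumps need only satisfy Cram\'er's condition and be integer valued or have a bounded density. Interlacing and soft interactions, such as that of the log-gamma line ensemble, are also covered. The case $k=1$ gives the Dimitrov--Wu theorem under weaker hypotheses.
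\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

Let $S_n$ be a random walk whose i.i.d.\ jumps have the law of $X$. Koml\'os, Major and Tusn\'ady \cite{KMT} proved that if $X$ has an exponential moment, then the first $n$ steps of the walk can be kept within $O(\log n)$ of a Brownian motion. For a walk conditioned on $S_n=z$, couplings of this quality were found for Bernoulli jumps in \cite{LF,Cha,CD}; see \cite{BG,Qian} for related results. General jumps were treated by Dimitrov and Wu \cite[Theorems 2.3 and 2.6]{DW}. Under their Assumptions C1--C6 or D1--D5, given a slope $p$ and $b>0$, there are $C,a,\alpha'>0$ with the following property. For every $n$, the bridges to all endpoints $z$ can be built from one Brownian bridge so that the uniform distance $\Delta(n,z)$ satisfies
\begin{equation}\label{DWineq}
\E\big[e^{a\Delta(n,z)}\big]\le Cn^{\alpha'}e^{b|z-pn|^2/n}.
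\end{equation}

The motivation for \eqref{DWineq} came from Gibbsian line ensembles, whose curves are bridges that repel each other. In this paper we prove \eqref{DWineq} for the interacting bridges themselves. This cannot be done by coupling the free bridges one at a time and then conditioning, since the two sides are conditioned on different events. When the endpoints are packed, these events have probability of order $n^{-k(k-1)/2}$, and the coupling error exceeds the spacings that decide them.

Ordered random walks with general jumps have been studied through weak limits. For fixed $k$ there are limit theorems and invariance principles in \cite{EK,DeW,DuW}; see \cite{Ser} for line ensembles. Random matrix limits for growing $k$ were obtained in \cite{BS,DFW}. We know of no earlier coupling with logarithmic error for $k\ge2$ and general jumps.

We work in one of two settings.
\begin{itemize}
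\item \textbf{Continuous jumps.} $X$ has a bounded density.
\item \textbf{Discrete jumps.} $X$ is integer valued, and its support lies in no coset of $d\mathbb Z$ with $d\ge2$.
\end{itemize}
Put $\Lambda(u)=\log\E e^{uX}$. A slope $p$ is \emph{admissible} if $p=\Lambda'(u)$ for an interior point $u$ of $\{\Lambda<\infty\}$. We then set $\sigma_p^2=\Lambda''(u)$, which is also how $\sigma_p$ is defined in \cite{DW}.

Let $W=\{z\in\R^k:z_1>\dots>z_k\}$ and take $x,y\in W$, with integer entries if the jumps are discrete. Let $S$ consist of $k$ independent, linearly interpolated random walk bridges from $(0,x_i)$ to $(n,y_i)$, conditioned to stay in $W$. Let $B$ consist of $k$ independent Brownian bridges with the same endpoints and variance $\sigma_p^2$ per unit time, conditioned in the same way. We write $|\cdot|$ for the Euclidean norm, $\one=(1,\dots,1)$, and
$$\Delta=\sup_{0\le t\le n}\ \max_{1\le i\le k}|S_i(t)-B_i(t)|.$$

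\begin{theorem}\label{Main}
Suppose that the jumps are continuous or discrete and that $p$ is admissible. There are an absolute constant $A$ and a constant $C$, depending only on $p$ and the law of $X$, such that the following holds for every $k\ge1$ with $K=Ck^A$. If $n\ge K$ and $x,y\in W$ satisfy $|y-x-np\one|\le n/K$, then $S$ is well defined and can be coupled with $B$ so that
\begin{equation}\label{MainE}
\E\big[e^{\Delta/K}\big]\le 2n\,e^{|y-x-np\one|^2/n}.
\end{equation}
If $X$ is bounded above or below, this holds for all $n\ge1$ and all $x,y\in W$ for which $S$ is defined.
\end{theorem}

\begin{remark}
By Jensen's inequality, replacing $K$ by $K/b$ with $b\in(0,1]$ raises the right side of \eqref{MainE} to the power $b$. This is the form \eqref{DWineq}. By Markov's inequality,
$$\PP\Big(\Delta\ge K\big(\log n+|y-x-np\one|^2/n+s\big)\Big)\le2e^{-s}.$$
\end{remark}

For one bridge we obtain the following.

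\begin{corollary}\label{One}
Suppose that the jumps are continuous or discrete and that $p$ is admissible. Then \eqref{DWineq} holds, for every $b>0$, all $n$ and all possible endpoints $z$, if and only if there are $a,C>0$ such that for all these $n,z$
\begin{equation}\label{C6}
\E\big[\exp\big(a\max\nolimits_{j\le n}|S_j|\big)\,\big|\,S_n=z\big]\le e^{C(n+z^2/n)}.
\end{equation}
\end{corollary}

By Jensen's inequality, \eqref{C6} is equivalent to Assumption C6 or D5 of \cite{DW}. So the main theorems of \cite{DW} follow, without their assumptions of interval support, continuity, Fourier decay and a one-sided Gaussian tail.

Both results are deduced in Section \ref{S6} from Theorem \ref{General}, which allows general interactions and arbitrary endpoints. In Section \ref{S3} we compute the partition function up to a relative error inversely proportional to the smallest spacing. In Section \ref{S4} we turn this into a coupling at a single time with error $O(1)$. In Section \ref{S5} we subdivide time recursively, as in \cite{KMT,LF,DW}, except that the cuts depend on the path. Near a close encounter of two curves the cuts are made close together. Each extra cut costs a fixed factor in the probability of avoidance, and this bounds their number.

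The order $\log n$ is optimal, and $K$ must grow at least like $k/\log k$; see Section \ref{S6.3}. We do not determine the best exponent $A$, and we do not treat an additional fixed boundary curve.

\section{General setup}\label{S2}

\subsection{Interacting random walk bridges}\label{S2.1}
The \emph{spacings} of $z\in\R^k$ are the numbers $z_i-z_{i+1}$. Their minimum is $\gap(z)$, which is $+\infty$ if $k=1$, and its negative part is $\gap(z)^-$. We write $z^*$ for the decreasing rearrangement of $z$. The map $z\mapsto z^*$ is $1$-Lipschitz for $|\cdot|$ and $|\cdot|_\infty$. Put
$$\rho=(k,k-1,\dots,1),\qquad N=k(k-1)/2,\qquad h(z)=\prod_{i<j}(z_i-z_j).$$

\noindent\textbf{Assumption A1.} The jumps are continuous or discrete in the sense of Section \ref{S1}.

\smallskip
\noindent\textbf{Assumption A2.} The slope $p$ is admissible.

\smallskip
\noindent\textbf{Assumption A3.} The \emph{interaction} $G:\R^k\times\R^k\to[0,1]$ is measurable and is unchanged when one constant is added to all $2k$ coordinates. There are $c_0>0$ and $C_0\ge1$ such that, with $g=\gap(\frac{z+z'}2)$ and $d=|z'-z|_\infty$,
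$$1-C_0ke^{-c_0(g-d)}\le G(z,z')\le C_0e^{c_0(g+d)}.$$

Assumption A3 is invariant under time reversal and remains true when $c_0$ is decreased. It implies
\begin{equation}\label{Gbound}
1-C_0ke^{-c_0(\gap(z)-2d)}\le G(z,z')\le C_0e^{c_0(\gap(z)+2d)}.
\end{equation}
It holds with $c_0=C_0=1$ for the non-intersecting, interlacing and log-gamma interactions
\begin{equation}\label{Gex}
1\{z'\in W\},\qquad\prod_{i<k}1\{z_i\ge z'_{i+1}\},\qquad\exp\Big(-\sum_{i<k}e^{z'_{i+1}-z_i}\Big).
\end{equation}

We now normalize. Tilt the law of $X$ by $e^{uX}$, where $\Lambda'(u)=p$; this does not change any bridge. Then subtract $pt$ from the paths and divide by $\sigma_p$. Assumption A3 survives with new constants. \emph{From now on $X$ has mean $0$, variance $1$ and an exponential moment}, and $\Lambda$ refers to this law. We decrease $c_0$ so that $\E e^{4c_0|X|}<\infty$.

In the discrete case the positions at each time lie in a translate of $\sigma_p^{-1}\mathbb Z$. Arguments of transition densities are then understood to lie in the appropriate lattice, and densities are taken with respect to $\sigma_p^{-1}$ times counting measure. Let $f_T$ be the density of a sum of $T$ jumps, and $\ff_T(u)=\prod_if_T(u_i)$. In the continuous case, boundedness of the original density gives
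\begin{equation}\label{Lr}
e^{c|u|}f_1(u)\in L^{1+c}(\R)\quad\text{for some }c>0.
\end{equation}
For $z(0)=x$ and $z(n)=y$ define the partition function
$$q_n(x,y)=\int\prod_{t=1}^nG\big(z(t-1),z(t)\big)\,\ff_1\big(z(t)-z(t-1)\big)\,dz(1)\cdots dz(n-1)\le\ff_n(y-x).$$
When $q_n(x,y)>0$, the normalized integrand is a law $\PP_n^{x,y}$ on linearly interpolated paths. The law obtained with $G\equiv1$ is the \emph{free bridge}. Let $\BB_n^{x,y}$ be the law of $k$ standard Brownian bridges conditioned to stay in $W$; Lemma \ref{Lip} extends it to $x,y\in\overline W$.

The constants $c,C>0$ depend only on the jump law, $p$, $c_0$ and $C_0$. A \emph{polynomial constant} is one of the form $Ck^A$ with $A$ absolute, and $K$ always denotes one. Unnumbered constants may change from line to line.

\begin{theorem}\label{General}
Under Assumptions A1--A3 there is a polynomial constant $K$ with the following property. For every $n\ge K$ and all $x,y$ with $q_n(x,y)>0$, one can couple $S\sim\PP_n^{x,y}$ and $B\sim\BB_n^{x^*,y^*}$ so that
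$$\E\big[e^{\Delta/K}\big]\le n\max\{1,q_n(x,y)^{-1}\}.$$
\end{theorem}

No convexity of the jump law or of $G$ is assumed. Monotonicity is used only on the Brownian side.

\subsection{Free bridges}
The Legendre transform $\Lambda^*(v)=v^2/2+O(v^3)$ is analytic near $0$. Fix a smooth function $\Psi$ that equals $\Lambda^*$ near $0$ and satisfies $|\Psi''(v)-1|\le\min(1/2,C|v|)$ on $\R$. Set
$$\gs_T(u)=(2\pi T)^{-k/2}\exp\Big(-T\sum_i\Psi(u_i/T)\Big).$$
The function $(T,u)\mapsto T\Psi(u/T)$ is convex and nonincreasing in $T$. Hence
\begin{equation}\label{gcomp}
\gs_{T'}(u')\le(T/T')^{k/2}e^{2|u||u'-u|/T}\gs_T(u)\qquad\text{for }T'\le T.
\end{equation}

\begin{lemma}\label{Free}
Let $T\ge C$.
\begin{enumerate}
\item[(a)] We have $f_T(u)\le Ce^{-c\min(u^2/T,|u|)}$ for all $u$. For $|u|\le cT$,
$$f_T(u)=(2\pi T)^{-1/2}\exp\big(-T\Psi(u/T)+O(|u|/T+T^{-1/2})\big).$$
\item[(b)] Consider a free bridge of length $T$ from $x$ to $x+Tv$, with $|v|\le c$. For $1\le\ell\le T/2$ put $\zeta=S(\ell)-x-\ell v$. Then $\E e^{\theta\cdot\zeta}\le e^{C\ell|\theta|^2}$ for $|\theta|_\infty\le c$. Consequently $\PP(|\zeta_i|>s)\le2e^{-c\min(s^2/\ell,s)}$, and $\chi=\min(|\zeta|^2/\ell,|\zeta|)$ satisfies $\E e^{c\chi/k}\le2$.
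\end{enumerate}
\end{lemma}

\begin{proof}
The small exponential tilts of $X$ have uniformly bounded exponential moments, and they all dominate a multiple of one fixed law of the same type. So on the domain of Fourier inversion their characteristic functions satisfy
\begin{equation}\label{char}
|\varphi(s)|\le e^{-c\min(s^2,1)},\qquad\int|\varphi|^C\le C.
\end{equation}
The second bound uses \eqref{Lr} and the Hausdorff--Young inequality. The classical local limit theorem \cite[Chapter VII]{Pet} therefore holds uniformly for these laws: their $T$-step densities are at most $CT^{-1/2}$, and the relative error at the mean is $O(T^{-1/2})$. Undoing the tilt gives (a).

For (b) it suffices to treat one coordinate. Its first $\ell$ jumps have density at most $C$ with respect to i.i.d.\ jumps tilted to have mean $v_i$. This gives the claim when $\ell\theta_i^2\ge1$. When $\ell\theta_i^2<1$, use $e^s\le1+s+s^2e^{|s|}$ and the identity $\E\zeta_i=0$, which follows from exchangeability. The last assertion follows from $\chi\le\sum_i\min(\zeta_i^2/\ell,|\zeta_i|)$.
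\end{proof}

\subsection{Non-intersecting Brownian bridges}
For $z,y\in\overline W$ let $\Pi_T(z,y)$ be the probability that independent standard Brownian bridges from $z$ to $y$ in time $T$ stay in $W$. We identify vectors with diagonal matrices and write $|\cdot|$ also for the Hilbert--Schmidt norm. The formulas of Karlin--McGregor \cite{KM} and Harish-Chandra--Itzykson--Zuber (HCIZ) \cite{IZ} read
\begin{equation}\label{HCIZ}
\Pi_T(z,y)=e^{-z\cdot y/T}\det\big[e^{z_iy_j/T}\big]=\frac{h(z)h(y)}{T^N\prod_{j<k}j!}\int e^{-\Gamma(U)}dU.
\end{equation}
Here $dU$ is Haar measure on the unitary group and, with $A_U=UyU^*-z$,
$$\Gamma(U)=\frac{z\cdot y-\tr(zUyU^*)}T=\frac{|A_U|^2-|y-z|^2}{2T}.$$
Let $\omega$ be the probability measure proportional to $e^{-\Gamma}dU$.

\begin{lemma}\label{Pi}
Let $z,y\in W$.
\begin{enumerate}
\item[(a)] $\Pi_T(z,y)$ is symmetric and log-concave in each argument. It is a nondecreasing function of the spacings and is nonincreasing in $T$. If $T'\le T$, $\lambda\ge1$, and each spacing of $z'\in\overline W$ is at most $\lambda$ times that of $z$, then $\Pi_{T'}(z',y)\le(\lambda T/T')^N\Pi_T(z,y)$.
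\item[(b)] $\Gamma\ge0$ and $\int e^{\Gamma/(2k^2)}d\omega\le2$.
\item[(c)] If $\gap(z),\gap(y)\ge1$ and $T\ge2k$, then $\Pi_T(z,y)\ge T^{-k^2}$.
\item[(d)] $|\nabla_z\log(\Pi_T(z,y)/h(z))|\le2|y-z|/T+kT^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Log-concavity follows from Pr\'ekopa's theorem. Monotonicity in the spacings follows by adding a nonnegative affine function to the top $i$ bridges. Let $d$ be the diagonal of $UyU^*$. Then
$$T\Gamma=z\cdot(y-d)=\sum_{i<k}(z_i-z_{i+1})\sum_{j\le i}(y_j-d_j)\ge0,$$
since $y$ majorizes $d$. By \eqref{HCIZ}, $\Pi_{T/\lambda}(z,y)=\Pi_T(\lambda z,y)\le\lambda^N\Pi_T(z,y)$ for $\lambda\ge1$. This proves (a).

For $0\le s<1$, the inequality $\Pi_T((1-s)z,y)\le\Pi_T(z,y)$ says that $\int e^{s\Gamma}d\omega\le(1-s)^{-N}$. This proves (b).

Two bridges with end spacings $a,b$ meet with probability $e^{-ab/T}$. In the setting of (c), a union bound gives $\Pi_T(\lambda z,y)\ge1/2$ for $\lambda=T\log(2k)$, and (a) applies.

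The gradient in (d) is $-T^{-1}\int(y-d)\,d\omega$. Since $|d|\le|y|$,
$$|y-d|^2\le2y\cdot(y-d)\le2T\Gamma+2|y-z||y-d|.$$
So $|y-d|\le2|y-z|+\sqrt{2T\Gamma}$. Finally $\int\Gamma\,d\omega\le N$ by the proof of (b).
\end{proof}

The next lemma is a two-sided form of the monotone coupling of Corwin and Hammond \cite{CH}.

\begin{lemma}\label{Lip}
One can couple $\BB_T^{x,y}$ and $\BB_T^{x',y'}$ so that their distance in $|\cdot|_\infty$ never exceeds $\max(|x-x'|_\infty,|y-y'|_\infty)$.
\end{lemma}

\begin{proof}
Let the endpoints lie in $W$. Restrict the independent bridges to a dyadic time grid, and replace the conditioning by the weight $\exp(-j\sum_{i,t}((B_i(t)-B_{i+1}(t))^-)^2)$. Run the Langevin diffusions of the two resulting uniformly log-concave laws with the same noise, starting from the linear interpolations of the endpoints. The difference solves a linear heat equation on the graph of pairs $(i,t)$. Its time-dependent conductances are nonnegative because the penalty is convex. By the maximum principle the asserted bound holds at all times, so it holds for a coupling of the invariant laws. Let $j\to\infty$, interpolate both grid paths with the same Brownian bridges, and refine the grid.

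The bound extends $\BB_T^{x,y}$ by weak continuity to $x,y\in\overline W$. The lemma and the Markov property pass to this limit.
\end{proof}

\begin{lemma}\label{Fluct}
Let $B\sim\BB_T^{x,y}$ and $0<\ell\le T$. Then $\sup_{t\le\ell}|B(t)-x|\le\ell|y-x|/T+\sqrt\ell\,Y$, where $\E e^{Y^2/K}\le2$.
\end{lemma}

\begin{proof}
By continuity we may assume $x,y\in W$. The spectrum of Hermitian Brownian motion is Brownian motion conditioned to stay in $W$ \cite{Gr}. Conditioning on the final spectrum shows that $B(t)$ is the spectrum of $x+(t/T)A_U+H(t)$. Here $U\sim\omega$, with $z=x$, and $H$ is an independent Hermitian Brownian bridge. By the Hoffman--Wielandt inequality we may take $Y=\sqrt{2\Gamma}+\ell^{-1/2}\sup_{t\le\ell}|H(t)|$. Now use Lemma \ref{Pi}(b).
\end{proof}

\section{Asymptotics of the partition function}\label{S3}

Define
$$Q_T(z,y)=\Pi_T(z,y)\,\gs_T(y-z),\qquad D_T(z,y)=\det\big[f_T(y_j-z_i)\big].$$
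We first compare $D$ with $Q$, and then $q$ with $D$.

\subsection{Asymptotics of $D_T$}

\begin{proposition}\label{Det}
There is a polynomial constant $K_1$ such that for $T\ge K_1$ and $z,y\in\overline W$,
$$|D_T(z,y)-Q_T(z,y)|\le\min\Big\{\frac1{20},\,K_1\Big(\frac{|y-z|}T+\frac1{\sqrt T}\Big)\Big\}Q_T(z,y)+e^{-T/K_1}.$$
Moreover $|\ff_T-\gs_T|\le\gs_T/20+e^{-T/K_1}$.
\end{proposition}

\begin{proof}
The last statement follows from Lemma \ref{Free}(a). For the first we may assume $z,y\in W$, since otherwise $D_T=Q_T=0$. Call a quantity \emph{negligible} if, for some $K$, its modulus is at most $e^{-T/K}$ whenever $T\ge K$. Factors such as $k!\,(CT)^{k^2}$ preserve this property. Put $v=(y-z)/T$, $r=c/k^2$ with $c$ small, and $\delta=r/(600k^2)$.

\step1 We reduce to the case of a single cluster. If $|v|\ge\delta$, then every permutation of $y$ is at distance at least $\delta T$ from $z$. So $D_T$ and $Q_T$ are both negligible.

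Let $|v|<\delta$. Cut $\{1,\dots,k\}$ into blocks at the indices where $z_i-z_{i+1}>3\delta T$; there $y_i-y_{i+1}>\delta T$. The entries of the determinant that join different blocks are negligible. So is the probability that Brownian bridges meet across a cut. Thus $D_T$ and $Q_T$ factor over the blocks up to negligible errors. It suffices to prove, for one block, that
\begin{equation}\label{block}
D_T=\big(1+O(k^2|v|+k^3T^{-1/2})\big)Q_T+\text{negligible}.
\end{equation}
We write the proof for a block of size $k$; it applies to smaller blocks with the same $r$ and $\delta$. The entries of $z$ and $y$ lie in an interval of length $3k\delta T$. Hence $h(z)h(y)\le T^{k^2}$, and $a:=|A_U|/T\le r/100$ for every $U$.

\step2 By \eqref{char}, we may replace $f_T(u)$ by $(2\pi)^{-1}\int_{-r}^re^{T\Lambda(is)-isu}ds$. Andr\'eief's identity then turns the determinant into
$$\frac1{k!(2\pi)^k}\int_{[-r,r]^k}\det[e^{is_lz_j}]\det[e^{-is_ly_j}]\prod_le^{T\Lambda(is_l)}\,ds.$$
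Apply the HCIZ formula to both determinants, and then Weyl's integration formula. The result is
\begin{equation}\label{matrix}
c_kh(z)h(y)\int J(A_U)\,dU,\qquad J(A)=\int_{\|M\|_{op}\le r}e^{TF(iM)}dM.
\end{equation}
Here $M$ is Hermitian, $F(Z)=\tr\Lambda(Z)-\tr(ZA)/T$, and $c_k$ depends only on $k$. For Gaussian jumps and $r=\infty$ the same computation has $J(A)=(2\pi/T)^{k^2/2}e^{-|A|^2/2T}$. Comparison with \eqref{HCIZ} gives $c_k=(2\pi)^{-(k^2+k)/2}/\prod_{j<k}j!$.

\step3 We evaluate $J(A)$ for $A=A_U$. By its power series, $F$ is holomorphic on the complex matrices with $|Z|\le c$, and its third derivative there has norm at most $C$. The Hermitian matrix $Z_0=(\Lambda')^{-1}(A/T)$ is a critical point, with $|Z_0|\le2a$ and $F(Z_0)=-\tr\Psi(A/T)$.

Since $\operatorname{Re}F(iM)\le-|M|^2/4$, we may restrict the integral to $|M|\le r$. On each chord of this ball parallel to $Z_0$, Cauchy's theorem lets us replace $iM$ by $Z_0+iM$. The added segments consist of points $tZ_0+iM$ with $0\le t\le1$ and $|M|=r$. There $\operatorname{Re}F\le-r^2/4$, so their contribution is negligible. On the ball,
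$$F(Z_0+iM)=F(Z_0)-|M|^2/2+O\big(|M|^2(a+|M|)\big),$$
and the error term is at most $|M|^2/(10k^2)$. Using $|e^s-1|\le|s|e^{|s|}$ and integrating in dimension $k^2$, we get
$$J(A)=(2\pi/T)^{k^2/2}e^{-T\tr\Psi(A/T)}\big(1+O(k^2a+k^3T^{-1/2})\big)+\text{negligible}.$$

\step4 By Lidskii's theorem \cite[Chapter III]{Bh}, the spectrum of $A_U$ majorizes $y-z$. Apply this to the functions $Cau^2\pm(\Psi(u)-u^2/2)$, which are convex on $[-a,a]$. It gives
$$\Big|T\tr\Psi(A_U/T)-T\sum_i\Psi(v_i)-\Gamma\Big|\le Ca\Gamma\le\Gamma/(4k^2).$$
So, up to a negligible error, \eqref{matrix} equals $Q_T$ multiplied by
$$1+O\Big(\int(k^2a+k^3T^{-1/2}+a\Gamma)\,e^{\Gamma/(4k^2)}d\omega\Big).$$
Since $a\le|v|+\sqrt{2\Gamma/T}$, Lemma \ref{Pi}(b) yields \eqref{block}.
\end{proof}

\subsection{Asymptotics of $q_m$}
The determinant solves the equation of the free walk exactly, a fact used for ordered walks in \cite{EK}. We correct it near the boundary of $W$. Shifting a harmonic function into $W$ to obtain a superharmonic one is an idea that also appears in \cite{DFW}.

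\begin{proposition}\label{Part}
There are polynomial constants $R$ and $K_2$ such that the following hold for $m\ge K_2$. In the discrete case $R$ is a multiple of the lattice spacing.
\begin{enumerate}
\item[(a)] Let $x,y\in W$ and
$$\eta=\frac1{\gap(x)}+\frac1{\gap(y)}+\frac{|y-x|}m+\frac1{\sqrt m}.$$
If $\eta\le1/(2K_2)$, then $|q_m(x,y)/Q_m(x,y)-1|\le K_2\eta$.
\item[(b)] For all $x,y$ and all $s\ge2R+\max(\gap(x)^-,\gap(y)^-)$,
$$q_m(x,y)\le K_2e^{-c_0\gap(x)^-}\big(Q_m(x+s\rho,y+s\rho)+e^{-m/K_2}\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
If $k=1$, then $G\equiv1$ and Lemma \ref{Free}(a) suffices. Let $k\ge2$. The estimates in Steps 1--3 hold once $R$ is a large enough polynomial constant, and $c,C,\kappa$ do not depend on $R$.

\step1 Let $\widetilde G$ be any weight with values in $[0,1]$ such that
\begin{equation}\label{kill}
\widetilde G(z,z')\le C_0e^{-c_0R+2c_0|z'-z|_\infty}\qquad\text{whenever }\gap(z)<R,
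\end{equation}
and let $\widetilde q$ be its partition function. Fix $m\ge R$ and $x,y$ with gaps at least $2R$ and $|y-x|\le R^{-1/5}m$. Put
$$T_0=\min(m,\lfloor\gap(y)\rfloor)\ge R,\qquad\epsilon=|y-x|/m+T_0^{-1/5}\le2R^{-1/5}.$$
Below $T\in[T_0,m]$ is the remaining time. A position $z$ at that time is \emph{good} if $|y-z|\le\epsilon T$, and \emph{bad} otherwise.

Write $D_T(z)=D_T(z,y)$. Let $D_T'(z)$ and $Q'_T(z)$ be the values of $D_T$ and $Q_T$ at $(z+3R\rho,y+3R\rho)$. For every $z\in\R^k$ put
$$\bar Q_T(z)=\Pi_T(\check z,y)\,\gs_T(y-z),$$
where $\check z$ has spacings $\max(z_i-z_{i+1},R/2)$. If $\gap(z)\ge R/2$, then $\bar Q_T(z)=Q_T(z,y)$ and $\bar Q_T\le Q_T'\le7^{2N}\bar Q_T$. At a good point, Lemma \ref{Pi}(c) gives
\begin{equation}\label{Qlow}
\bar Q_T(z)\ge T^{-k^2}\gs_T(y-z)\ge T^3e^{-(T-1)/K_1}.
\end{equation}
By Proposition \ref{Det}, at a good point we have $\ff_T(y-z)\le2T^{k^2}\bar Q_T(z)$. If also $\gap(z)\ge R/2$, then $D_T/\bar Q_T$ and $D'_T/Q'_T$ lie in $[0.9,1.1]$.

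\step2 Let $T>T_0$ and let $z$ be good. Let $z'$ be the position after one free step, and $d=|z'-z|_\infty$. Functions with index $T$ are evaluated at $z$, and those with index $T-1$ at $z'$. By multilinearity, $\E D_{T-1}=D_T$ and $\E D'_{T-1}=D_T'$. By Lemma \ref{Pi}(a) and the convexity used in \eqref{gcomp},
\begin{equation}\label{slow}
\log\frac{\bar Q_{T-1}}{\bar Q_T}\le Ck^2R^{-1/5}(1+d),\qquad\text{and}\qquad\log\frac{\bar Q_{T-1}}{\bar Q_T}\ge-Ck^2R^{-1/10}\ \text{ if }d\le R^{1/10}.
\end{equation}

Suppose that $\gap(z)\ge R$. Set
$$\theta=\big(1-C_0ke^{-c_0\gap(z)/2}\big)1\{d\le\gap(z)/4\}.$$
Then $0\le\theta\le G(z,z')$ by \eqref{Gbound}, and $\gap(z')\ge R/2$ whenever $\theta>0$. Sorting the first argument of a determinant changes only its sign, and does not increase the distance of that argument to a sorted vector. So Proposition \ref{Det} and the argument for \eqref{slow} give, for every $z'$,
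$$|D_{T-1}|+|D'_{T-1}|\le\big(4\cdot7^{2N}e^{Ck^2R^{-1/5}(1+d)}+2T^{-3}\big)\bar Q_T.$$
Since $\E e^{4c_0d}\le Ck$, there is $\kappa\in(0,c_0)$ such that
\begin{equation}\label{cut}
\E\big[(1-\theta)(\bar Q_{T-1}+|D_{T-1}|+|D'_{T-1}|)\big]\le\big(e^{-2\kappa\gap(z)}+2T^{-3}\big)\bar Q_T.
\end{equation}
Let $\phi(z)=\sum_{i<k}e^{-\kappa(z_i-z_{i+1})}$, which is at most $0.1$ when $\gap(z)\ge R/2$. For independent jumps $\E e^{\kappa(X_2-X_1)}>1$. The lower bound in \eqref{slow} therefore gives
\begin{equation}\label{margin}
\E\big[\theta\,\bar Q_{T-1}\phi(z')\big]\ge(1+c)\bar Q_T\phi(z).
\end{equation}
For large $R$, the surplus $c\phi(z)$ exceeds any fixed multiple of $e^{-2\kappa\gap(z)}$.

\step3 We prove an upper bound. Let $H_T^+=D_T-\bar Q_T\phi$ where the gap is at least $R/2$, and $H_T^+=\bar Q_T$ elsewhere. Then $H_T^+\ge-e^{-T/K_1}$ everywhere, and $\bar Q_T/2\le H_T^+\le2\bar Q_T$ at good points. We claim that for good $z$
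\begin{equation}\label{super}
\E\big[\widetilde G(z,z')H^+_{T-1};\,z'\text{ good}\big]\le(1+T^{-2})H_T^+.
\end{equation}
If $\gap(z)<R$, the left side is at most $Cke^{-c_0R}\bar Q_T$ by \eqref{kill} and \eqref{slow}. If $\gap(z)\ge R$, it is at most
$$\E[\theta H_{T-1}^+]+2\E[(1-\theta)\bar Q_{T-1}]+T^{-3}\bar Q_T,$$
and \eqref{cut} and \eqref{margin} apply. This proves \eqref{super}.

Start a free walk at $x$, weight its steps by $\widetilde G$, and kill it at its first bad position. Let $\mu_T$ be the resulting measure of its position at remaining time $T$. By \eqref{super},
\begin{equation}\label{mass}
\mu_T(H_T^+)\le(1+C/T_0)H_m^+(x),\qquad\mu_T(\bar Q_T)\le5Q_m(x,y).
\end{equation}
The killed paths contribute to $\widetilde q_m(x,y)$ at most
$$\mathcal E=\sum_{T=T_0+1}^m\int\E\big[\widetilde G(z,z')\ff_{T-1}(y-z');\,z'\text{ bad}\big]\mu_T(dz).$$
To estimate this, put $m_0=m$ and $m_{j+1}=\lceil m_j/2\rceil$. We have $\sum_{m_j>T_0}m_j^{-1/4}\le T_0^{-1/5}$. So for every killed path there is $j$, with $m_j>T_0$, such that the path is alive at remaining time $m_j$ and its slope $(y-z)/T$ then moves by more than $m_j^{-1/4}$ while $T\in[m_{j+1},m_j]$. The change of slope is $-\zeta/T$, with $\zeta$ as in Lemma \ref{Free}(b). That lemma, Step 1 and \eqref{mass} give
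\begin{equation}\label{exit}
\mathcal E\le\sum_{m_j>T_0}2km_je^{-c\sqrt{m_j}/k}\cdot2m_j^{k^2}\mu_{m_j}(\bar Q_{m_j})\le Q_m(x,y)/T_0.
\end{equation}

At remaining time $T_0$ a good point $z$ is within $\epsilon\gap(y)$ of $y$. The off-diagonal entries of both determinants, as well as $\phi(z)$, are then at most $Cke^{-cT_0}$. On the other hand $\ff_{T_0}(y-z)\ge T_0^{-k}e^{-\epsilon^2T_0}$. Hence
\begin{equation}\label{end}
D_{T_0}(z),\ D'_{T_0}(z)=(1+O(1/T_0))\ff_{T_0}(y-z),\qquad\bar Q_{T_0}(z)\phi(z)\le\ff_{T_0}(y-z)/T_0.
\end{equation}
Combining \eqref{mass}--\eqref{end}, we obtain
\begin{equation}\label{upper}
\widetilde q_m(x,y)\le\mu_{T_0}(\ff_{T_0}(y-\cdot))+\mathcal E\le D_m(x,y)+CQ_m(x,y)/T_0.
\end{equation}

\step4 We prove a lower bound. Now $R$ is fixed. We assume $\eta\le1/(2K_2)$, with $K_2$ polynomially large in terms of $R$ and $k$, so that $\epsilon$ and $1/T_0$ are as small as needed. Take $\widetilde G(z,z')=G(z,z')1\{\gap(z)\ge R\}$ and put
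$$H_T=2D_T-D_T'+\bar Q_T\phi,\qquad H_T^-=\max(H_T,0)\,1\{\gap\ge R\}.$$
Let $z$ be good with $R/2\le\gap(z)<R$. Then $h(z+3R\rho)\ge4h(z)$, so Lemma \ref{Pi}(a),(d) gives $Q_T'\ge3\bar Q_T$. Thus $H_T\le(2.2-2.7+0.1)\bar Q_T<0$. It follows that $H_T\le H_T^-$ at all good points with gap at least $R/2$. At bad points with gap at least $R/2$, Proposition \ref{Det} gives $H_T\le3\ff_T(y-z)+Ce^{-T/K_1}$.

For good $z$ with $\gap(z)\ge R$, \eqref{cut} and \eqref{margin} give $H_T\le\E[\theta H_{T-1}]+CT^{-3}\bar Q_T$. Therefore, at every good $z$,
$$H_T^-\le\E[\widetilde GH_{T-1}^-;\,z'\text{ good}]+3\E[\widetilde G\,\ff_{T-1}(y-z');\,z'\text{ bad}]+T^{-2}\bar Q_T.$$
Iterating and using \eqref{mass} and \eqref{exit}, we get $H_m(x)\le\mu_{T_0}(H_{T_0}^-)+CQ_m(x,y)/T_0$.

By Lemma \ref{Free}(b), a free bridge of length $T_0$ from a good point $z$ stays within sup-distance $T_0/20$ of $y$, except with probability $CkT_0e^{-cT_0}$. So \eqref{Gbound} gives $q_{T_0}(z,y)\ge(1-1/T_0)\ff_{T_0}(y-z)$. Together with \eqref{end} this yields
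\begin{equation}\label{lower}
2D_m(x)-D_m'(x)\le(1+C/T_0)q_m(x,y)+CQ_m(x,y)/T_0.
\end{equation}

\step5 For $s\ge2R$ the weight $G(z-s\rho,z'-s\rho)$ satisfies \eqref{kill}. Its partition function at $(x+s\rho,y+s\rho)$ is $q_m(x,y)$. To prove (a), use \eqref{upper} for this weight with $s=2R$, and use \eqref{lower}. We have $1/T_0\le2\eta$, and shifting both endpoints by at most $3R\rho$ changes $Q_m$ by a factor of at most $e^{3RN\eta}$. So (a) follows from Proposition \ref{Det} and \eqref{Qlow}.

For $s$ as in (b), the same weight gives
\begin{equation}\label{crude}
q_m(x,y)\le4Q_m(x+s\rho,y+s\rho)+e^{-m/K}.
\end{equation}
Here we round $s$ up to the lattice if necessary, which costs a factor of at most $2$. When $|y-x|>R^{-1/5}m$ we use $q_m\le\ff_m$ instead.

Finally write $q_m(x,y)=\E[G(x,x')q_{m-1}(x',y)]$, where $x'$ is the position after one free step, and let $d=|x'-x|_\infty$. We have $G(x,x')\le C_0e^{-c_0\gap(x)^-+2c_0d}$. If $|y-x|\le R^{-1/5}m$, apply \eqref{crude} with $s+2d$ in place of $s$. By Lemma \ref{Pi}(a) and \eqref{gcomp} it gives
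$$q_{m-1}(x',y)\le Ce^{c_0d}Q_m(x+s\rho,y+s\rho)+e^{-m/K}.$$
If $|y-x|>R^{-1/5}m$, then $\E[e^{2c_0d}\ff_{m-1}(y-x')]\le e^{-m/K}$ by Lemma \ref{Free}(a). In both cases (b) follows.
\end{proof}

\section{Coupling at a single time}\label{S4}

Transport distances can be bounded by dual Sobolev norms; see \cite{Pey,LZ,BoG}. We need the following endpoint form of that principle.

\begin{lemma}\label{Transport}
Let $\gamma,\nu$ be absolutely continuous probability measures on $\R^k$, and let $L>0$. Suppose that $\int u\,d\nu-\int u\,d\gamma\le L\int|\nabla u|\,d\gamma$ for all bounded Lipschitz $u$. Then they have a coupling $(w,w')$ with $\PP(|w-w'|>jL)\le2^{-j}$ for all integers $j\ge0$.
\end{lemma}

\begin{proof}
Let $\mu=(\gamma+\nu)/2$. For a closed set $F$ put $u=\max(1-\operatorname{dist}(\cdot,F)/L,0)$ and $F'=\{0<\operatorname{dist}(\cdot,F)\le L\}$. Then
$$\mu(F)+\frac12\int_{F'}u\,d\gamma\le\int u\,d\mu\le\gamma(F)+\int_{F'}u\,d\gamma+\frac12\gamma(F').$$
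So $\mu(F)\le\gamma(F\cup F')$. By Strassen's theorem \cite{Str}, some Markov kernel carries $\gamma$ to $\mu$ and moves points by at most $L$. Start from $\gamma$, apply this kernel, and stop with probability $\frac12\frac{d\nu}{d\mu}$. We stop with probability $1/2$, and the position then has law $\nu$. Otherwise it has law $\gamma$, and we repeat.
\end{proof}

The next lemma replaces the quantile coupling of \cite{KMT,DW}.

\begin{lemma}\label{Tus}
There is a polynomial constant $\ell_0\in\mathbb N$ with the following property. Let $\ell_0\le\ell\le m/2$, and suppose that $\gap(x),\gap(y)\ge\sqrt\ell$ and $|y-x|\le m/\sqrt\ell$. Then the marginals of $\PP_m^{x,y}$ and $\BB_m^{x,y}$ at time $\ell$ have a coupling $(w,w')$ with $\E e^{|w-w'|/K}\le2$. The same holds at time $m-\ell$.
\end{lemma}

\begin{proof}
The last sentence follows by time reversal. Call two laws \emph{close} if they have a coupling of the stated kind. By gluing and convexity, closeness is transitive along chains of bounded length. We choose $\ell_0$ last, and no $K$ in this proof depends on it.

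Put $\bar w=x+\ell(y-x)/m$, $\xi=|w-\bar w|/\sqrt\ell$, and
$$P(w)=\Pi_\ell(x,w)\Pi_{m-\ell}(w,y)1_W(w),\qquad\varepsilon(w)=\frac1{\gap(w)}+\frac{1+\xi}{\sqrt\ell}.$$
Let $\gamma_1$ have density proportional to $F(w)=Q_\ell(x,w)Q_{m-\ell}(w,y)$ on $W$. Equivalently, $\gamma_1\propto Pe^{-\Phi_1}$ with
$$\Phi_1(w)=\sum_i\Big[\ell\,\Psi\Big(\frac{w_i-x_i}\ell\Big)+(m-\ell)\Psi\Big(\frac{y_i-w_i}{m-\ell}\Big)\Big].$$
The Brownian marginal is $\gamma_0\propto Pe^{-\Phi_0}$, where $\Phi_0$ is defined with $v^2/2$ in place of $\Psi(v)$. Both $\Phi_j$ are minimal at $\bar w$, and
$$\frac1{2\ell}\le\nabla^2\Phi_1\le\frac3\ell,\qquad\nabla^2\Phi_0\ge\frac1\ell,\qquad|\nabla\Phi_1-\nabla\Phi_0|\le\frac{C(1+\xi^2)}\ell.$$
Since $\gap(\bar w)\ge\sqrt\ell$, Lemma \ref{Pi}(a) gives
\begin{equation}\label{Pgrow}
P(w)\le(1+2\xi)^{2N}P(\bar w),\qquad\text{and}\qquad P(w)\ge4^{-N}P(\bar w)\ \text{ if }\xi\le1/4.
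\end{equation}
Hence $\int e^{\xi^2/8}d\gamma_1\le e^K$. By Jensen's inequality, $\int e^{\xi^2/K}d\gamma_1\le2$.

\step1 We show that $\gamma_0$ and $\gamma_1$ are close. Replace the convex function $-\log P\ge0$ by a Moreau envelope, which is convex and has a Lipschitz gradient. Run stationary Langevin diffusions $w^0_t,w^1_t$ for the two modified laws with the same noise. Convexity gives
$$|w_t^1-w_t^0|\le e^{-t/\ell}|w_0^1-w_0^0|+\int_0^te^{-(t-s)/\ell}\,C\big(1+\xi(w_s^1)^2\big)\frac{ds}\ell.$$
Apply Jensen's inequality and let $t\to\infty$. Then let the envelopes increase to $-\log P$. We obtain a coupling with $\E e^{|w^1-w^0|/K}\le\int e^{C(1+\xi^2)/K}d\gamma_1\le2$, for $K$ large.

\step2 We show that for bounded Lipschitz $u\ge0$,
\begin{equation}\label{Hardy}
\int u\,\varepsilon\,d\gamma_1\le K\int\big(|\nabla u|+u/\sqrt\ell\big)d\gamma_1.
\end{equation}
The function $P$ is smooth up to $\partial W$ and vanishes there. So for the two vector fields $e$ below, integration by parts gives
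$$\int u\big(\operatorname{div}e+e\cdot\nabla\log P-e\cdot\nabla\Phi_1\big)d\gamma_1=-\int e\cdot\nabla u\,d\gamma_1.$$
First take $e=(w-\bar w)/\sqrt{\ell+|w-\bar w|^2}$. Then $\operatorname{div}e\le k/\sqrt\ell$ and $e\cdot\nabla\Phi_1\ge(\xi-1)/(2\sqrt\ell)$. By concavity $(w-\bar w)\cdot\nabla\log P(w)\le\log(P(w)/P(\bar w))$, so \eqref{Pgrow} gives $e\cdot\nabla\log P\le4N/\sqrt\ell$. This proves \eqref{Hardy} for the term $\xi/\sqrt\ell$ of $\varepsilon$.

Next take $e=\rho$. We have $\rho\cdot\nabla\log h\ge1/\gap(w)$. By Lemma \ref{Pi}(d),
$$\rho\cdot\nabla(\log P-\Phi_1)\ge\frac2{\gap(w)}-\frac{K(1+\xi)}{\sqrt\ell}.$$
This completes the proof of \eqref{Hardy}.

The uniformly log-concave measure $\gamma_1$ satisfies the Gaussian isoperimetric inequality \cite{BL}. In particular, $\int|u|\,d\gamma_1\le C\sqrt\ell\int|\nabla u|\,d\gamma_1$ whenever $u$ has median $0$. Thus \eqref{Hardy} implies
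\begin{equation}\label{Cheeger}
\int\varepsilon\,d\gamma_1\le\frac K{\sqrt\ell},\qquad\int|u|\,\varepsilon\,d\gamma_1\le K\int|\nabla u|\,d\gamma_1\quad\text{if $u$ has median }0.
\end{equation}

\step3 The walk marginal $\nu$ has density $q_\ell(x,w)q_{m-\ell}(w,y)/q_m(x,y)$. Let $\mathcal B=\{|w-x|\le\ell/K_3\}$, where $K_3$ is polynomially large in terms of $k,R,K_2$. We show that $\nu$ and $\nu(\cdot\,|\,\mathcal B)$ are close.

For large $\ell_0$, Proposition \ref{Part}(a) and Lemma \ref{Pi}(c) give $q_m(x,y)\ge Q_m(x,y)/2\ge e^{-m/(2K_2)}$. Apply Proposition \ref{Part}(b) with $s=2R+2|w-x|$, and then Lemma \ref{Pi}(a) and \eqref{gcomp}. For every $w$ we obtain
$$\frac{q_{m-\ell}(w,y)}{q_m(x,y)}\le\exp\big(K+K|w-x|/\sqrt\ell\big).$$
Also $q_\ell(x,w)\le\ff_\ell(w-x)$. For $t\ge\ell/K_3$, the free walk moves by more than $t$ in $\ell$ steps with probability at most $2ke^{-ct/(kK_3)}$. Hence $\int_{\mathcal B^c}e^{|w-x|/K}d\nu\le1/2$ when $K$, and then $\ell_0$, is large. Resampling $w$ when it falls outside $\mathcal B$ moves it by at most $2|w-x|$. This is the required coupling.

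\step4 We show that $\nu(\cdot\,|\,\mathcal B)$ and $\gamma_1$ are close. For $w\in\mathcal B$ let $j=j(w)$ be the least integer with $jR\ge2R+\gap(w)^-$, and put $\hat w=w+jR\rho$. Note that $jR\le3R+2|w-x|$.

Apply Proposition \ref{Part}(b) with $s=jR$ to both factors of the density. The additive errors are dominated by the main terms, by Lemma \ref{Pi}(c) and the choice of $K_3$. By Lemma \ref{Pi}(a) and \eqref{gcomp}, removing the shifts of $x$ and $y$ costs a factor of at most $e^j$. We may assume $c_0R\ge2$, and so
\begin{equation}\label{layer}
q_\ell(x,w)q_{m-\ell}(w,y)\le Ke^{-j}F(\hat w)\qquad\text{for }w\in\mathcal B.
\end{equation}

Push the measure on $\mathcal B$ with density $q_\ell(x,w)q_{m-\ell}(w,y)$ forward by $w\mapsto\hat w$. In the discrete case, also spread each atom uniformly over its lattice cell; on such a cell $\log F$ varies by at most $\min(1,K\varepsilon)$. Write the resulting density as $\vartheta F$.

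A point has at most one preimage for each value of $j$, so \eqref{layer} gives $0\le\vartheta\le K$. Where $\varepsilon\le1/K$ with $K$ large, the only preimage has $j=2$ and lies in $\mathcal B$. There Proposition \ref{Part}(a) applies to both factors, and the shift by $2R\rho$ changes $\log F$ by at most $K\varepsilon$. So $|\vartheta-1|\le K\varepsilon$ on that set. After increasing $K$, this holds on all of $W$.

By \eqref{Cheeger}, $|\int\vartheta\,d\gamma_1-1|\le K/\sqrt\ell\le1/2$. The probability measure $\nu'\propto\vartheta\gamma_1$ therefore satisfies $|d\nu'/d\gamma_1-1|\le K\varepsilon$. By \eqref{Cheeger} and Lemma \ref{Transport}, $\nu'$ and $\gamma_1$ are close. Finally, \eqref{layer} gives $\nu(j(w)=j\,|\,\mathcal B)\le Ke^{-j}$, so $\nu(\cdot\,|\,\mathcal B)$ and $\nu'$ are close.
\end{proof}

\section{Strong coupling}\label{S5}

In this section we prove Theorem \ref{General}. We increase $\ell_0$ where necessary, and from now on $K$ may depend on it.

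\subsection{The construction}
Consider an integer interval $I$ of length $m$, together with the values $x,y$ of the walk at its ends. Put $v=(y-x)/m$. We call $I$ \emph{terminal} if $m<2\ell_0$ or $|v|>\ell_0^{-1/2}$. Otherwise let $g=\min(\gap(x),\gap(y))$ and
\begin{equation}\label{rule}
\ell=\Big\lfloor\min\Big\{\frac m2,\ \frac1{|v|^2},\ \max\big(g,\sqrt{\ell_0}\big)^2\Big\}\Big\rfloor\ge\ell_0.
\end{equation}
We cut $I$ at distance $\ell$ from the end with the smaller gap, choosing the left end in case of a tie. The formulas below are written for the left end; the other case follows by time reversal. Let $w$ be the value of the walk at the cut, and $\zeta_I=w-x-\ell v$. We call $I$ \emph{crowded} if $g<\sqrt{\ell_0}$, in which case $\ell=\ell_0$.

We couple $\PP_m^{x,y}$ with $\BB_m^{x^*,y^*}$ by induction on $m$, and attach a variable $Y_I\ge0$ to each interval.

If $I$ is terminal, take the two paths independent. Let $\mathbf X_t$ denote the jumps of the walk in $I$, and put
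$$L_I=\gap(x)^-+m+\sum_{t}|\mathbf X_t|_1.$$
The vector $x+\gap(x)^-(\rho-\frac{k+1}2\one)$ is sorted, so $|x-x^*|_\infty\le k\gap(x)^-$. By Lemma \ref{Fluct}, the paths are at distance at most $2kL_I+Y_I$, where $Y_I=Y^2$.

If $I$ is not terminal, first sample the values $w,w'$ of the two paths at the cut.
\begin{itemize}
\item If $I$ is not crowded, use Lemma \ref{Tus} and put $Y_I=|w-w'|$. Then $|w^*-w'|\le Y_I$.
\item If $I$ is crowded, take $w,w'$ independent and put $Y_I=\sqrt{\ell_0}+|w'-x^*|$. Then $|w^*-w'|\le|\zeta_I|+Y_I$.
\end{itemize}
Given $(w,w')$, use independent couplings on the two subintervals, with walk data $(x,w)$ and $(w,y)$. The two Brownian pieces meet at $w^*$. By Lemma \ref{Lip}, move them by at most $|w^*-w'|$ so that they meet at $w'$, and concatenate. The Markov properties show that the marginals are correct. By measurable selection, all these couplings can be chosen measurably in the boundary data.

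By Lemmas \ref{Fluct} and \ref{Tus}, in every case $\E e^{Y_I/K}\le2$ conditionally on the variables sampled at the ancestors of $I$.

Start the construction from $I_0=[0,n]$ and fix a unit interval $[t-1,t]$. Let $I_0\supset I_1\supset\dots\supset I_\tau$ be the intervals that contain it, with $I_\tau$ terminal. The distance $\Delta_t$ between the two paths on $[t-1,t]$ satisfies
\begin{equation}\label{branch}
\Delta_t\le\sum_{i\le\tau}Y_{I_i}+\sum_{i<\tau}U_{I_i}+2kL_{I_\tau},\qquad U_I=1+|\zeta_I|1\{I\text{ crowded}\}.
\end{equation}

\subsection{The number of cuts}
For an interval $I$ as above define
$$Z(I)=\frac{q_m(x,y)}{\ff_m(y-x)}\le1,\qquad V(I)=m\min(|v|^2,1/\ell_0).$$

\begin{lemma}\label{Cuts}
There are $\beta=c/k$ and $a=1/K$ with the following property. Let $I$ be nonterminal, let $I'$ be either of its two subintervals, and let $J$ be the other one. If $w$ is sampled from the free bridge on $I$, then
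$$\E^{\rm free}\big[Z(J)\exp\big(aU_I+\beta V(I')-\beta V(I)\big)\big]\le(|I|/|I'|)^C.$$
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_I$, and let $\chi$ be as in Lemma \ref{Free}(b). Take $\beta=c/k$ with $c$ small. Since $U_I\le1+\ell_0+2\chi$, we can choose $a=1/K$ with $\E^{\rm free}e^{4aU_I}\le e^\beta$.

If $I'$ is the subinterval of length $\ell$, then $V(I')\le2+2\chi$, because $\ell|v|^2\le1$. The expectation is then at most $C$, while $|I|/|I'|\ge2$.

Now let $I'$ be the subinterval of length $m-\ell$. Its slope is $v-\zeta/(m-\ell)$. With $\chi'=\min(|\zeta|^2/(m-\ell),|\zeta|)\le\chi$ we have
$$V(I')-V(I)\le-\ell|v|^2-2v\cdot\zeta+\chi'.$$
For $|\zeta|\le m-\ell$ this follows by expanding the square. For larger $|\zeta|$ it follows from $V(I')\le|\zeta|/2$ and $|v|\le1/4$. Lemma \ref{Free}(b) gives
$$\E^{\rm free}e^{-8\beta v\cdot\zeta}\le e^{2\beta\ell|v|^2},\qquad\E^{\rm free}e^{4\beta\chi'}\le1+\frac{4\beta}{m-\ell}\E^{\rm free}\big[|\zeta|^2e^{4\beta\chi}\big]\le1+\frac{C\ell}m.$$
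By H\"older's inequality, the expectation in the lemma is at most
\begin{equation}\label{holder}
\big(\E^{\rm free}Z(J)\big)^{1/4}\exp\big(\beta/4-\beta\ell|v|^2/2+C\ell/m\big).
\end{equation}
Since $e^{\ell/m}\le|I|/|I'|$, it remains to absorb the term $\beta/4$. If the minimum in \eqref{rule} is attained by the first entry, then $\ell/m\ge1/3$. If it is attained by the second, then $\ell|v|^2\ge1/2$. Either is enough.

If it is attained by the third, then $x_i-x_{i+1}\le2\sqrt\ell$ for some $i$. By Lemma \ref{Free}(a), the independent variables $\zeta_i,\zeta_{i+1}$ have densities at least $c/\sqrt\ell$ on $[-4\sqrt\ell,4\sqrt\ell]$. So with probability at least $c$ we have $\zeta_i\le-3\sqrt\ell$ and $\zeta_{i+1}\ge3\sqrt\ell$, and then $\gap(w)\le-2\sqrt\ell$. The last jump in $J$ has sup norm at most $\sqrt\ell/2$, except with probability $2ke^{-c\sqrt\ell}$. When both events occur, Assumption A3 bounds the weight of that jump by $C_0e^{-c_0\sqrt\ell}\le1/2$. As $\E^{\rm free}Z(J)$ is the mean of the product of the weights in $J$, it is at most $1-c$. This absorbs $\beta/4$ in \eqref{holder}.
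\end{proof}

\subsection{Proof of Theorem \ref{General}}
Write $q=q_n(x,y)$ and $M=n\max(1,1/q)$. We estimate the three terms of \eqref{branch}.

\step1 By the conditional bounds on the $Y_I$,
\begin{equation}\label{T1}
\E\Big[2^{-\tau-1}\exp\Big(\sum_{i\le\tau}Y_{I_i}/K\Big)\Big]\le1.
\end{equation}

\step2 Let $J_i$ be the subinterval of $I_i$ other than $I_{i+1}$. Which of the two is which is known before the value at the cut is sampled. That value has density $Z(J_i)Z(I_{i+1})/Z(I_i)$ with respect to its law under the free bridge. So the whole branch has density at most $Z(I_0)^{-1}\prod_{i<\tau}Z(J_i)$ with respect to its free law. If $I_0$ is not terminal, iterating Lemma \ref{Cuts} gives
\begin{equation}\label{T2}
\E\exp\Big(a\sum_{i<\tau}U_{I_i}\Big)\le n^Ce^{\beta|y-x|^2/n}\,\frac{\ff_n(y-x)}q\le\frac{C^kn^C}q\le M^K,
\end{equation}
where we used Lemma \ref{Free}(a). If $I_0$ is terminal, the left side equals $1$.

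\step3 Fix an integer interval $I\subset[0,n]$ of length $m$, and let $a'\le c_0$. If $z,z'$ are the first two positions in $I$, then \eqref{Gbound} gives $e^{a'\gap(z)^-}G(z,z')\le C_0e^{2a'|z'-z|_\infty}$. Bound all other weights by $1$. With $\delta=(k\ell_0)^{-1/2}$ and $\lambda=c\delta$, we also have
$$1\{I\text{ terminal}\}\le1\{m<2\ell_0\}+\sum_{i,\pm}\exp\Big(\lambda\sum_t\big(\pm(\mathbf X_t)_i-\delta\big)\Big),$$
where $t$ runs over the steps in $I$.

Thus $q\,\E[e^{a'L_I};I\text{ terminal}]$ is at most $C_0$ times a sum of at most $2k+1$ terms. Each is the density at $y-x$ of an $n$-step free walk whose steps in $I$ are reweighted. The weight of a step is $\exp(a'+3a'|\mathbf X_t|_1)$ in the first term, and it is multiplied by $\exp(\pm\lambda(\mathbf X_t)_i-\lambda\delta)$ in the others.

Choose $a'=c'\delta^2/k$ with $c'$ small. In the first term the total mass is at most $e^{Ca'k\ell_0}\le2$. In the others the mass of each reweighted step is at most $\exp(Ca'k+C\lambda^2-\lambda\delta)\le1$. Each density is at most $C^k$ times the total mass. This is immediate in the discrete case, and follows from \eqref{Lr} and Young's convolution inequality in the continuous case. Summing over $I$ gives
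\begin{equation}\label{T3}
\E e^{a'L_{I_\tau}}\le C^kn^2/q\le M^K.
\end{equation}

\step4 Since $\tau\le\sum_{i<\tau}U_{I_i}$, H\"older's inequality and \eqref{branch}, \eqref{T1}--\eqref{T3} give $\E e^{\Delta_t/K}\le M^K$. Summing over $t$ gives $\E e^{\Delta/K}\le M^{K+1}$. By Jensen's inequality, $\E e^{\Delta/(K(K+1))}\le M$. \qed

\section{Examples}\label{S6}

\subsection{Non-intersecting, interlacing and log-gamma bridges}
To apply Theorem \ref{General} we need a lower bound on the partition function.

\begin{lemma}\label{Lower}
Let $n\ge K$ and $|y-x|\le n/K$. Then $q_n(x,y)\ge n^{-K}e^{-2|y-x|^2/n}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ satisfies Assumption A3 and $\gap(x),\gap(y)\ge K$;
\item[(b)] $G$ is the non-intersecting interaction and $x,y\in W$;
\item[(c)] $G$ is the log-gamma interaction and $x,y\in\overline W$.
\end{enumerate}
\end{lemma}

\begin{proof}
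If both gaps are at least $8K_2$, then Proposition \ref{Part}(a) and Lemma \ref{Pi}(c) give
\begin{equation}\label{sep}
q_n(x,y)\ge\tfrac12n^{-k^2}(2\pi n)^{-k/2}e^{-3|y-x|^2/(4n)}.
\end{equation}
This proves (a).

For (b) and (c), choose compact intervals $J_-<J_+$ at positive distance, both charged by $X$. Say that a step is of type $i$ if its $k$ jumps are nonincreasing in the index, the first $i$ lie in $J_+$, and the rest lie in $J_-$. This has probability at least $c^k/k!$. Such a step decreases no spacing, increases the $i$-th spacing by at least $c$, and has weight at least $e^{-Ck}$.

Cycling through the types, we reach gap $8K_2$ in $CkK_2$ steps, with weighted probability at least $e^{-K}$ and displacement at most $K$. Do the same backwards from $y$, and apply \eqref{sep} to the middle part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We work in the normalized coordinates. Theorem \ref{General} and Lemma \ref{Lower}(b) give $\E e^{\Delta/K}\le n^{K}e^{2|y-x|^2/n}$. Jensen's inequality yields \eqref{MainE} after we increase $K$ and undo the normalization.

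Suppose that $X$ is bounded on one side, and that $n<K$ or $|y-x|>n/K$. Then $n+|y-x|\le K(1+|y-x|^2/n)$ for a larger $K$. Also $|S(t)-x|_\infty\le|y-x|+Cn$. By Lemma \ref{Fluct}, any coupling has $\Delta\le2|y-x|+Cn+Y^2$. This gives \eqref{MainE} in the remaining cases.
\end{proof}

The first part of this proof also gives the following.

\begin{corollary}
Suppose that Assumptions A1 and A2 hold, that $n\ge K$, and that $|y-x-np\one|\le n/K$ in the original coordinates. Then \eqref{MainE} holds for the log-gamma interaction in \eqref{Gex} and all $x,y\in\overline W$. It holds for the interlacing interaction when $\gap(x),\gap(y)\ge K$.
\end{corollary}

For geometric, exponential and log-gamma jumps, every slope in the interior of the convex hull of the support is admissible. So the corollary covers the three jump laws that motivated \cite{DW}.

\subsection{One bridge}

\begin{proof}[Proof of Corollary \ref{One}]
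In any coupling, $\Delta(n,z)$ and $\max_j|S_j|$ differ by at most $|z|+\sqrt n\,Y$, where $Y$ is the supremum of the modulus of a Brownian bridge on $[0,1]$. So \eqref{DWineq} implies \eqref{C6} by the Cauchy--Schwarz inequality.

Conversely, assume \eqref{C6}. If $n\ge K$ and $|z-pn|\le n/K$, use Theorem \ref{Main} with $k=1$. Otherwise $n+z^2/n\le C(1+|z-pn|^2/n)$, and \eqref{C6} gives $\E e^{c\Delta(n,z)}\le\exp(C+C|z-pn|^2/n)$ for any coupling. In both cases Jensen's inequality gives \eqref{DWineq} with the prescribed $b$. To put all endpoints on one space, sample the Brownian bridge first. Then sample the walk bridges independently from their conditional laws given it.
\end{proof}

\subsection{Sharpness}\label{S6.3}
Fix $k$ and a non-Gaussian $X$. Take spacings of order $\sqrt n$ and $y=x+np\one+O(1)$. By Proposition \ref{Part}(a) and Lemma \ref{Free}(a), the probability of avoidance is bounded below. So on $[0,n/2]$ the processes $S$ and $B$ have bounded densities with respect to the tilted free walk and to Brownian motion with drift $p$. Their maximal increments over windows of length $C\log n$ therefore obey the Erd\H os--R\'enyi law \cite{ER} in probability. The two rate functions differ, so the limits differ for a suitable $C$. Hence in every coupling $\Delta\ge c\log n$ with probability tending to one.

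Next let $X$ be uniform on $[-1,1]$ and $p=0$. Take $x=y\in W$ with $|x|\le1$, and $n=\lfloor\epsilon k\rfloor$. The walks stay within $n+1$ of zero. By Lemma \ref{Lip} and the matrix model in Lemma \ref{Fluct}, $\E B_1(n/2)\ge c\sqrt{kn}-1$. For small fixed $\epsilon$ and large $k$, every coupling thus has $\E\Delta\ge ck$. Since \eqref{MainE} implies $\E\Delta\le K\log(2n)$, the constant in Theorem \ref{Main} must satisfy $K\ge ck/\log k$.

\end{document}
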